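\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\EDD}{\mathrm{EDD}}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{restated}[1]
  {\par\medskip\noindent\textbf{#1.}\ \itshape}{\par\medskip}

\begin{document}
\title{All Critical Points of Multiview Triangulation Can Be Real}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the largest number of real nondegenerate critical points that the
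reprojection error of a point seen by $m$ pinhole cameras can have. It equals
the complex count $\frac92m^3-\frac{21}2m^2+8m-4$. In particular, all $47$
solutions of optimal three-view triangulation can be real. We prove the same
sharpness for projections $\PP^N\dashrightarrow\PP^h$ in all dimensions, using
explicit cameras for which we also find every Morse index. As a consequence, the
worst-case number of local minima of triangulation has order $m^3$. This remains
true for calibrated cameras, counting only minima in front of all of them.
\end{abstract}

\section*{Introduction}

Triangulation is the step of 3D reconstruction that recovers a world point from
its images in known cameras. Measured image points are noisy, so their viewing
rays do not meet. The usual remedy is to look for the world point whose
projections are closest to the measurements in the least-squares sense. This
problem is not convex. A global solver compares its real critical points, and a
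local solver may stop at any of its local minima.

In this work we ask how many such points there can be. A \textit{pinhole camera}
is a full-rank $3\times4$ matrix, whose rows we view as linear forms $a,b,c$ on
$\PP^3$. For $m$ cameras and image points $(u_i,v_i)$, the \textit{reprojection
error} is
\begin{equation}\label{eq:intro}
 f(X)=\sum_{i=1}^m\Big(\frac{a_i(X)}{c_i(X)}-u_i\Big)^2
      +\Big(\frac{b_i(X)}{c_i(X)}-v_i\Big)^2 .
\end{equation}
Over the complex numbers the answer is known. Maxim, Rodriguez and Wang
\cite{MRW} proved that for generic cameras and data, $f$ has
\begin{equation}\label{eq:MRW}
 \Delta(m)=\frac92m^3-\frac{21}2m^2+8m-4
\end{equation}
critical points. This is the \textit{Euclidean distance degree} (EDD) of the
multiview variety, and it bounds the number of real critical points
\cite{DHOST,KK}. For $m=2$, an example of Hartley and Sturm \cite{HS} has three
local minima and attains the bound $\Delta(2)=6$. To our knowledge, it has been
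open for every $m\ge3$ whether the bound is attained, and the order of growth of
the number of real critical points, or of local minima, has not been known.

Our main result answers both questions.

\begin{theorem*}
For every $m\ge2$ there is a non-empty open set of real pinhole cameras and
image points on which the following hold.
\begin{enumerate}
\item All $\Delta(m)$ complex critical points of \eqref{eq:intro} are real.
\item Exactly $\binom{2m-1}3+m(2m-3)$ of them are local minima, and at least
$\binom{m+2}3-m$ of these minima lie in front of all cameras.
\end{enumerate}
\end{theorem*}

The cameras are easy to write down. We identify world points with cubic
polynomials $P$ and take a small perturbation of
\begin{equation}
 f(P)=\sum_{i=1}^m\frac{P(s_i)^2+P(2s_i)^2}{P(-s_i)^2},
 \qquad 0<s_1\ll s_2\ll\cdots\ll s_m .
\end{equation}
When the scales $s_i$ are far apart, the critical equations in the roots of $P$
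become triangular, and each block can be solved over the reals.

Nothing in this argument is special to three dimensions.
Theorem~\ref{thm:main} shows that the EDD is attained by real critical points
for $m$ projections $\PP^N\dashrightarrow\PP^h$ whenever $mh>N$, that is,
whenever there are more measurements than unknowns. We also treat calibrated
pinhole cameras. For them we show that all but $O(m^2)$ of the $\Delta(m)$
possible critical points can occur and be real, and that there can be cubically
many local minima in front of the cameras.

\subsection*{Related work}

\paragraph{Complex counts.}
Hartley and Sturm \cite{HS} reduced two-view triangulation to a sextic, and
Stew\'enius, Schaffalitzky and Nist\'er \cite{SSN} found $47$ critical points
for three views. Formula \eqref{eq:MRW} was conjectured in \cite{DHOST}. Harris
and Lowengrub \cite{HL} gave a cubic upper bound, and the proof in \cite{MRW}
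uses Euler characteristics. Rydell, Shehu and Torres \cite{RST} showed that
anchoring a multiview variety by an incidence yields a multiview variety of
lower-dimensional cameras, and they computed the EDD for $(N,h)=(1,1)$ and
$(2,1)$. We use this kind of reduction in Appendix~\ref{s:complex}. Duff and
Rydell \cite{DR} catalogued the low-dimensional cases and conjectured their EDDs.
Hrub\'y and Shehu \cite{HrS} settled $(N,h)=(2,2)$, and Finkel and Rodriguez
\cite{FR} treated rational curves. These formulas count complex points. Our
general theorem needs the complex count for all $(N,h)$, so we include a
derivation of it.

\paragraph{Local minima.}
The possibility of several minima motivates the global methods surveyed by
Hartley and Kahl \cite{HK}, the optimality test of Hartley and Seo \cite{HSeo},
and the reweighted two-view cost of \cite{RBKK}. The experiments in \cite{HSeo}
indicate that local solvers rarely fail on measured data. Our results concern
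the worst case.

\paragraph{Real solutions.}
Whether all solutions of a geometric problem can be real is a standard question
of real enumerative geometry. Kileel \cite{Kileel} raises it for minimal
problems in vision, and Kozhasov \cite{Koz} answers it for eigenvectors of
symmetric tensors. Producing real solutions from widely separated scales is the
idea behind Viro's patchworking \cite{Viro}. Sottile \cite{Sottile} used it with
points of a rational normal curve in the Schubert calculus, and we adapt that
device to a least-squares problem.

\bigskip

Section~\ref{s:general} sets up the problem in arbitrary dimensions and states
the general results. Section~\ref{s:pinhole} specializes them to pinhole cameras
and treats the calibrated case. All proofs are given in the Appendix. None of
them relies on a computer.

\section{Real Critical Points on Multiview Varieties}\label{s:general}

Fix integers $m,h\ge1$ and $0\le N<mh$. A \textit{camera} is a full-rank
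$(h+1)\times(N+1)$ matrix. In an \textit{arrangement}
$\cC=(C_1,\ldots,C_m)$, we denote the rows of $C_i$ by
$a_{i1},\ldots,a_{ih},c_i$. A property is \textit{generic} if it holds on a
non-empty Zariski open set. We write $[t^N]G$ for the coefficient of $t^N$ in a
power series $G$.

\subsection{The reprojection error}

\begin{definition}
Let $U=\{X\in\PP^N:c_1(X)\cdots c_m(X)\ne0\}$. The \textnormal{affine multiview
variety} $M_\cC$ is the Zariski closure of the image of
\begin{equation}
 \Phi_\cC:U\to\CC^{mh},\qquad X\mapsto\big(a_{i\ell}(X)/c_i(X)\big)_{i,\ell}.
\end{equation}
The \textnormal{reprojection error} for the data $u\in\CC^{mh}$ is the function
\begin{equation}
 f_{\cC,u}:U\to\CC,\qquad
 X\mapsto\sum_{i=1}^m\sum_{\ell=1}^h
 \Big(\frac{a_{i\ell}(X)}{c_i(X)}-u_{i\ell}\Big)^2 .
\end{equation}
\end{definition}

The number $\EDD(M_\cC)$ counts the critical points of
$x\mapsto\sum(x_{i\ell}-u_{i\ell})^2$ on the smooth locus of $M_\cC$, for
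generic $u$ \cite{DHOST}. A critical point is \textit{nondegenerate} if its
Hessian is invertible. The \textit{index} of a real nondegenerate critical point
is the number of negative eigenvalues of the Hessian, so index zero means a
local minimum. The next proposition lets us count in the world space.

\begin{proposition}\label{prop:generic}
There is a number $E_N$, depending on $N,m,h$, with the following properties.
\begin{enumerate}
\item For generic $(\cC,u)$, the function $f_{\cC,u}$ has exactly $E_N$ critical
points. They are nondegenerate and avoid any hyperplane fixed in advance.
\item No $f_{\cC,u}$ has more than $E_N$ nondegenerate critical points.
\item For generic $\cC$, we have $\EDD(M_\cC)=E_N$.
\end{enumerate}
\end{proposition}

\subsection{Cameras on a rational normal curve}

Our counts are expressed through the polynomial
\begin{equation}
 F_h(t,v)=(1+t)(1+vt)(1+t+\cdots+t^{h-1})+t^h .
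\end{equation}
Thus $F_h(t,1)=1+3t+4(t^2+\cdots+t^h)+t^{h+1}$, where the bracket is empty for
$h=1$. Put
\begin{equation}
 D_{N,p}=[t^Nv^p]\,\frac{F_h(t,v)^m}{(1+t)(1+vt)},\qquad
 D_N=\sum_pD_{N,p}=[t^N]\,\frac{F_h(t,1)^m}{(1+t)^2}.
\end{equation}

\begin{definition}\label{def:cameras}
Identify $\CC^{N+1}$ with the polynomials $P(x)$ of degree at most $N$. For
$\eps>0$, let $e_i=2^i$ and $s_i=\eps^{-e_i}$. The arrangement $\cC_\eps$ is
given by
\begin{equation}
 a_{i\ell}(P)=P(\ell s_i),\qquad c_i(P)=P(-s_i),
 \qquad 1\le i\le m,\quad 1\le\ell\le h .
\end{equation}
\end{definition}

These cameras are Vandermonde matrices with distinct nodes, so they have full
rank.

\begin{theorem}\label{thm:construction}
Let $1\le N<mh$, let $\eps>0$ be sufficiently small, and put $f=f_{\cC_\eps,0}$.
\begin{enumerate}
\item For every $p$, the function $f$ has at least $D_{N,p}$ real nondegenerate
critical points of index $p$.
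\item At least $[t^N](1+t+\cdots+t^h)^m$ of those of index zero are polynomials
with $N$ positive roots.
\end{enumerate}
\end{theorem}

It turns out that these points exhaust the complex count. This is our main
theorem.

\begin{theorem}\label{thm:main}
Let $1\le N<mh$.
\begin{enumerate}
\item The maximum, over all real $(\cC,u)$, of the number of real nondegenerate
critical points of $f_{\cC,u}$ is $D_N$. This number equals $\EDD(M_\cC)$ for
generic $\cC$.
\item On a non-empty Euclidean open set of real $(\cC,u)$, every complex
critical point of $f_{\cC,u}$ is real and nondegenerate, and exactly $D_{N,p}$
of them have index $p$.
\end{enumerate}
\end{theorem}

For $N=1$ we get $D_1=3m-2$. For $N=2$ we get $\frac92m^2-\frac{19}2m+3$ if
$h=1$, and $\frac92m^2-\frac{13}2m+3$ if $h\ge2$. Hence the complex counts of
\cite{RST} and \cite{HrS} are attained over the reals as well. The theorem also
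covers radial cameras, which are the case $(N,h)=(3,1)$.

\section{Pinhole Cameras}\label{s:pinhole}

In this section $(N,h)=(3,2)$ and $m\ge2$. From $F_2(t,v)=(1+t)^2(1+vt)+t^2$ we
obtain
\begin{equation}\label{eq:morse}
 \sum_pD_{3,p}v^p=\sum_{p=0}^3\binom{2m-1}{3-p}\binom{m-1}pv^p
 +m\big(2m-3+(m-2)v\big).
\end{equation}
At $v=1$ this gives $D_3=\binom{3m-2}3+m(3m-5)=\Delta(m)$, in agreement with
\cite{MRW}.

\subsection{Local minima}

Consider a real camera whose left $3\times3$ block has positive determinant. A
point $X\in\RR^3$ is \textit{in front} of it if the last row is positive on
$(X,1)$; see \cite[Chapter 6]{HZ}. The theorem of the introduction is contained
in the next statement. Table~\ref{tab:counts} lists the first values.

\begin{corollary}\label{cor:pinhole}
On a non-empty open set of real pinhole arrangements and data, all $\Delta(m)$
critical points are real, their indices are counted by \eqref{eq:morse}, and at
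least $\binom{m+2}3-m$ local minima lie in front of all cameras.
\end{corollary}

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$m$ & real critical points & index 0 & index 1 & index 2 & index 3 &
minima in front\\
\hline\hline
2 & 6 & 3 & 3 & 0 & 0 & $\ge2$\\
3 & 47 & 19 & 23 & 5 & 0 & $\ge7$\\
4 & 148 & 55 & 71 & 21 & 1 & $\ge16$\\
5 & 336 & 119 & 159 & 54 & 4 & $\ge30$\\
6 & 638 & 219 & 299 & 110 & 10 & $\ge50$\\
\hline
\end{tabular}
\caption{Critical points of the triangulation problems in
Corollary~\ref{cor:pinhole}.}
\label{tab:counts}
\end{table}

These examples have $\frac43m^3+O(m^2)$ local minima. Morse theory shows that
this is optimal up to a factor that tends to $7/4$.

\begin{proposition}\label{prop:minima}
For $m\ge3$, the reprojection error of any real pinhole arrangement and data has
at most $\frac12\big(\Delta(m)+\binom m3+m\big)=\frac73m^3+O(m^2)$ strict local
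minima.
\end{proposition}

\subsection{Calibrated cameras}

A pinhole camera is \textit{calibrated} if its left $3\times3$ block lies in
$\mathrm{SO}(3)$. The cameras of Definition~\ref{def:cameras} are not
calibrated. A second construction shows that calibration changes neither the
leading term of the real count nor the order of the number of minima.

\begin{theorem}\label{thm:calibrated}
Let $m\ge4$. Each of the following occurs for some $m$ calibrated cameras and
real data.
\begin{enumerate}
\item There are at least $27\binom{m-1}3=\frac92m^3-O(m^2)$ real nondegenerate
critical points.
\item There are at least $\binom{\lfloor(m-1)/2\rfloor}3$ nondegenerate local
minima in front of all cameras.
\end{enumerate}
\end{theorem}

\section{Conclusion and Future Work}

For the triangulation of points, the Euclidean distance degree is the exact
worst-case number of real nondegenerate critical points. For pinhole cameras,
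cubic growth survives when one keeps only the local minima in front of the
cameras, and also when the cameras are calibrated. The following questions are
not settled here.
\begin{itemize}
\item What is the exact maximum number of strict local minima? For three views
our results place it between $19$ and $25$.
\item Can calibrated cameras have exactly $\Delta(m)$ real critical points for
every $m$?
\item The image points in Theorem~\ref{thm:calibrated} are far from the image
centers. How many minima are possible within a fixed field of view?
\end{itemize}

\newpage
\appendix

\section*{Appendix}

Appendix~\ref{s:gen} proves the facts about generic arrangements.
Appendix~\ref{s:real} constructs the real critical points and is the heart of
the paper. Appendix~\ref{s:complex} shows that a generic problem has no further
critical points, which for pinhole cameras also follows from \cite{MRW}.
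Appendix~\ref{s:pinproofs} proves the results of Section~\ref{s:pinhole}. Each
statement from the main text is repeated before its proof.

\section{Generic Arrangements}\label{s:gen}

\begin{restated}{Proposition \ref{prop:generic}}
There is a number $E_N$, depending on $N,m,h$, with the following properties.
\begin{enumerate}
\item For generic $(\cC,u)$, the function $f_{\cC,u}$ has exactly $E_N$ critical
points. They are nondegenerate and avoid any hyperplane fixed in advance.
\item No $f_{\cC,u}$ has more than $E_N$ nondegenerate critical points.
\item For generic $\cC$, we have $\EDD(M_\cC)=E_N$.
\end{enumerate}
\end{restated}

\begin{proof}
Clearly $E_0=1$, so let $N\ge1$. Write $H=mh$ and $\Phi=\Phi_\cC$.

\textit{1.} Fix the forms $c_i$ and a point $X\in U$. The differential
$d\Phi_X$ depends linearly on the forms $a_{i\ell}$, and every $H\times N$
matrix occurs. Matrices of rank $N-j$ have codimension $j(H-N+j)$. Hence, for
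generic $\cC$, the set $Z_j=\{X\in U:\operatorname{rank}d\Phi_X=N-j\}$ is empty
or has dimension at most $N-j(H-N+j)$.

A point $X\in Z_j$ is critical exactly when $u$ lies in the affine space
$\Phi(X)+(\operatorname{im}d\Phi_X)^\perp$, which has dimension $H-N+j$. For
$j\ge1$, the set of such pairs $(X,u)$ has dimension at most
\begin{equation}
 H-j(H-N+j-1)<H .
\end{equation}
So for generic $u$ all critical points lie in $Z_0$. Over $Z_0$ the pairs form
an affine bundle, smooth and irreducible of dimension $H$. It is cut out
transversally by the critical equations, because their derivative in $u$ is
$-2\,d\Phi_X^T$. Its projection to $u$ is therefore \'etale precisely at the
nondegenerate critical points. By generic smoothness, a generic $u$ has finitely
many critical points, all nondegenerate. The part of the bundle over a proper
closed subset of $U$ has dimension less than $H$, so these points avoid any such
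subset fixed in advance.

All these conditions are constructible in $(\cC,u)$, and so is the number of
critical points. They thus hold, with a constant number $E_N$, on a non-empty
Zariski open set.

\textit{2.} Nondegenerate critical points persist under a small perturbation of
$(\cC,u)$, and we may perturb to a generic pair.

\textit{3.} For fixed forms $c_i$ and distinct $X,X'\in U$, the equation
$\Phi(X)=\Phi(X')$ imposes $H$ independent linear conditions on the
$a_{i\ell}$. For generic $\cC$, the set of such pairs $(X,X')$ thus has
dimension at most $2N-H<N$. So $\Phi$ is generically injective, and it restricts
to an isomorphism between dense open subsets of $U$ and $M_\cC$. For generic
$u$, the critical points on $U$ lie in the first subset, as shown above. The
same dimension count on the normal bundle of the smooth locus of $M_\cC$ puts
the critical points on $M_\cC$ in the second. The two counts agree.
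\end{proof}

\section{Construction of Real Critical Points}\label{s:real}

Throughout this section $1\le N<mh$ and $f=f_{\cC_\eps,0}$.

\subsection{Roots as coordinates}

Near a polynomial $P=\prod_{j=1}^N(x-r_j)$ with distinct real roots, the roots
are local coordinates on real projective space. Define
\begin{equation}
 q_\ell(y)=\Big(\frac{y-\ell}{y+1}\Big)^2,\qquad
 p_\ell(y)=y\,q_\ell'(y)=\frac{2(\ell+1)\,y\,(y-\ell)}{(y+1)^3}.
\end{equation}
Then $f=\sum_{i,\ell}\prod_jq_\ell(r_j/s_i)$, and
\begin{equation}\label{eq:terms}
 r_j\frac{\partial f}{\partial r_j}=\sum_{i,\ell}T^j_{i\ell},\qquad
 T^j_{i\ell}=p_\ell(r_j/s_i)\prod_{j'\ne j}q_\ell(r_{j'}/s_i).
\end{equation}
We have $q_\ell(0)=\ell^2$ and $q_\ell(\infty)=1$, while
\begin{equation}\label{eq:asymp}
 p_\ell(y)=-2\ell(\ell+1)y+O(y^2)\ \text{ at }0,\qquad
 p_\ell(y)=2(\ell+1)y^{-1}+O(y^{-2})\ \text{ at }\infty .
\end{equation}
The opposite signs in \eqref{eq:asymp} are what will make the solutions real.

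The first lemma handles a single camera. Its proof is the classical argument for
the zeros of orthogonal polynomials \cite[Section 3.3]{Szego}.

\begin{lemma}\label{lem:one}
Let $1\le k<h$ and $\omega_1,\ldots,\omega_h>0$. The function
$\sum_\ell\omega_\ell\prod_{j=1}^kq_\ell(y_j)$ has a nondegenerate local minimum
at a point with distinct positive coordinates. Its value there is positive.
\end{lemma}

\begin{proof}
If $Q$ has degree $k$, roots $y_j$ and $Q(-1)=1$, the function equals
$\sum_\ell\omega_\ell Q(\ell)^2$. This quadratic form is positive definite on
polynomials of degree at most $k<h$. On the affine hyperplane $Q(-1)=1$ it has a
unique minimizer $Q^*$, which is nondegenerate and has positive value. The
tangent directions of the hyperplane are the polynomials $(x+1)R$ with
$\deg R<k$, so
\begin{equation}
 \sum_{\ell=1}^h\omega_\ell(\ell+1)Q^*(\ell)R(\ell)=0
 \qquad\text{whenever }\deg R<k .
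\end{equation}
Let $R$ be the product of $x-y$ over the distinct positive roots $y$ of $Q^*$ of
odd multiplicity. Then $Q^*R$ does not change sign on $(0,\infty)$. If
$\deg R<k$, every term of the sum vanishes. Since roots of $R$ are roots of
$Q^*$, the non-zero polynomial $Q^*$ then vanishes at $1,\ldots,h$, which is
impossible. So $Q^*$ has $k$ simple positive roots, and these are local
coordinates on the hyperplane.
\end{proof}

\subsection{Types}

A type records the size and sign of every root of a critical polynomial.

\begin{definition}
Given integers $0\le k_1,\ldots,k_m\le h$, call camera $i$ \textnormal{full} if
$k_i=h$ and \textnormal{active} otherwise. A \textnormal{gap} is a pair $i<i'$
of active cameras with no active camera between them. A \textnormal{type}
consists of the $k_i$ and a subset $\sigma_{ii'}\subseteq\{+1,-1\}$ for each
gap, such that
\begin{equation}
 \sum_ik_i+\sum_{\text{gaps}}|\sigma_{ii'}|=N .
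\end{equation}
Its \textnormal{index} is the number of gaps with $+1\in\sigma_{ii'}$.
\end{definition}

Every type has an active camera, because $N<mh$.

\begin{lemma}\label{lem:types}
There are $D_{N,p}$ types of index $p$.
\end{lemma}

\begin{proof}
Let $t$ mark $N$ and let $v$ mark the index. A fixed set of $n\ge1$ active
cameras has $n-1$ gaps and contributes
\begin{equation}
 t^{h(m-n)}(1+t+\cdots+t^{h-1})^n\big((1+t)(1+vt)\big)^{n-1}.
\end{equation}
The sum over all non-empty sets is $(F_h(t,v)^m-t^{mh})/((1+t)(1+vt))$. The term
$t^{mh}$ does not affect the coefficient of $t^N$.
\end{proof}

\subsection{The critical point of a type}

Fix a type. We introduce $N$ unknown roots and give each root $j$ a
\textit{level} $e(j)$.
\begin{itemize}
\item To camera $i$ we \textit{attach} $k_i$ roots of level $e_i$.
\item For each gap $i<i'$ and each sign in $\sigma_{ii'}$ we take one
\textit{gap root} of level $(e_i+e_{i'})/2$, labelled by that sign.
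\end{itemize}
The level $2^{i-1}+2^{i'-1}$ of a gap root is an integer but not a power of two.
It thus differs from the levels of all cameras. Different gaps have different
levels. Put
\begin{equation}
 d(e)=\min_{i\text{ active}}|e-e_i|,\qquad d_j=d(e(j)).
\end{equation}
Then $d_j=0$ for roots attached to active cameras, and $d_j\ge1$ for all others.

We substitute $r_j=\eps^{-e(j)}y_j$. The roots attached to a full camera $i$ are
labelled $j=(i,\ell)$ with $1\le\ell\le h$, and for them we substitute further
\begin{equation}\label{eq:z}
 y_{(i,\ell)}=\ell+\eps^{d(e_i)}z_{(i,\ell)} .
\end{equation}
The unknowns are now these $z_j$ together with the remaining $y_j$. We require
the remaining $y_j$ to be non-zero, and positive for attached roots.

Let $n_i$ be the number of roots of level less than $e_i$, and define
\begin{equation}
 w_{i\ell}=\ell^{2n_i}\prod_{j\text{ attached to }i}q_\ell(y_j),\qquad
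 f_i=\sum_\ell w_{i\ell}.
\end{equation}
For active $i$, define also
\begin{equation}
 \alpha_i=2\sum_\ell(\ell+1)w_{i\ell},\qquad
 \beta_i=2\sum_\ell\frac{\ell+1}{\ell}\,w_{i\ell}.
\end{equation}

\begin{lemma}\label{lem:limit}
The functions $G_j=\eps^{-d_j}r_j\,\partial f/\partial r_j$, which are rational
in $\eps$ and the unknowns, are regular at $\eps=0$. There they take the
following values.
\begin{enumerate}
\item If $j$ is attached to an active camera $i$, then
$G_j=y_j\,\partial f_i/\partial y_j$.
\item If $j$ is a root of the gap $i<i'$, then $G_j=\alpha_i/y_j-\beta_{i'}y_j$.
\item If $j$ is attached to a full camera, then $G_j=\gamma_jz_j+\rho_j$. Here
$\gamma_j>0$ is a constant, and $\rho_j$ depends only on the roots attached to
active cameras.
\end{enumerate}
\end{lemma}

\begin{proof}
Say that a function has \textit{order at least $k$} if it is $\eps^k$ times a
function regular at $\eps=0$. Note that $r_j/s_i=\eps^{e_i-e(j)}y_j$. Each
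factor $q_\ell(r_j/s_i)$ is regular at $\eps=0$. Its value there is $\ell^2$ if
$e(j)<e_i$, and $1$ if $e(j)>e_i$. By \eqref{eq:asymp}, the factor
$p_\ell(r_j/s_i)$ has order at least $|e_i-e(j)|$. We go through the terms of
\eqref{eq:terms}.

\textit{Camera $i$ is active.} Then $T^j_{i\ell}$ has order at least
$|e_i-e(j)|\ge d_j$. So only the active cameras nearest to $e(j)$ contribute to
$G_j$ at $\eps=0$. For such a camera, \eqref{eq:asymp} shows that the value of
$\eps^{-d_j}\sum_\ell T^j_{i\ell}$ at $\eps=0$ is
\begin{equation}\label{eq:contrib}
 y_j\frac{\partial f_i}{\partial y_j}\ \text{ if }e_i=e(j),\qquad
 \frac{\alpha_i}{y_j}\ \text{ if }e_i<e(j),\qquad
 -\beta_iy_j\ \text{ if }e_i>e(j).
\end{equation}
In the second case the product over $j'\ne j$ tends to $w_{i\ell}$, and in the
third it tends to $w_{i\ell}/\ell^2$. If $j$ is attached to a full camera, then
$y_j$ in \eqref{eq:contrib} is a constant, by \eqref{eq:z}.

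\textit{Camera $i$ is full and $j\ne(i,\ell)$.} Then $T^j_{i\ell}$ contains the
factor $q_\ell(y_{(i,\ell)})$, which has order at least $2d(e_i)$. By the
triangle inequality, $T^j_{i\ell}$ has order at least
\begin{equation}\label{eq:triangle}
 2d(e_i)+|e_i-e(j)|\ \ge\ d(e_i)+d_j\ >\ d_j .
\end{equation}
It does not contribute.

\textit{Camera $i$ is full and $j=(i,\ell)$.} Here $\eps^{-d_j}p_\ell(y_j)$ is
regular, with value $2\ell z_j/(\ell+1)^2$ at $\eps=0$. Each other factor of
$T^j_{i\ell}$ tends to $\ell^2$, to $1$, or to $q_\ell(\ell')$ with
$\ell'\ne\ell$. These are positive constants, so the term contributes
$\gamma_jz_j$ with $\gamma_j>0$.

Finally, the active cameras nearest to a root of the gap $i<i'$ are exactly $i$
and $i'$. Adding up the contributions gives the three formulas.
\end{proof}

\begin{proposition}\label{prop:type}
For all small $\eps>0$, the function $f$ has a real nondegenerate critical point
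$P_\eps=\prod_j(x-\eps^{-e(j)}y_j(\eps))$ whose index is the index of the type.
As $\eps\to0$, each $y_j(\eps)$ has a non-zero limit. It is positive for
attached roots and has the sign of the label for gap roots.
\end{proposition}

\begin{proof}
\textit{Existence.} We solve the system $G_j=0$ at $\eps=0$ in the order of
Lemma~\ref{lem:limit}. For each active camera with $k_i\ge1$, take the minimum
of $f_i$ from Lemma~\ref{lem:one}, with $\omega_\ell=\ell^{2n_i}$. For every
active camera, including those with $k_i=0$, the numbers $w_{i\ell}$ are then
non-negative and not all zero. Hence $\alpha_i,\beta_i>0$. For a root of the gap
$i<i'$, take
\begin{equation}
 y_j=\pm\sqrt{\alpha_i/\beta_{i'}}
\end{equation}
with the sign of its label. At this point
$\partial G_j/\partial y_j=-2\beta_{i'}\ne0$. Lastly, take
$z_j=-\rho_j/\gamma_j$.

This solution is real. The Jacobian in the unknowns is block triangular with
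invertible diagonal blocks. The implicit function theorem extends the solution
to a real analytic one for small $\eps$.

Roots of different levels grow at different rates, and roots of the same level
have different limits $y_j(0)$. So $P_\eps$ has distinct roots for small
$\eps>0$. No root equals $-s_i$, because the roots of level $e_i$ are positive.
Thus $P_\eps$ lies in $U$ and is a critical point of $f$.

\textit{Index.} Let $\mathcal H$ be the Hessian at $P_\eps$ in the coordinates
$\log|r_j|$. Its entry $\mathcal H_{jj'}$ is obtained by applying
$y_{j'}\partial/\partial y_{j'}$ to \eqref{eq:terms}. We examine three blocks.

First take the block of attached roots. As a function of $\eps$ and all $y_j$,
the function $f$ is regular at $\eps=0$ and equals $\sum_if_i$ there. For active
$i$, the limit point is a nondegenerate minimum of $f_i$ by
Lemma~\ref{lem:one}. The same holds for full $i$, since near the limit point
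$w_{i\ell}$ is $(y_{(i,\ell)}-\ell)^2$ times a positive function. So this block
converges to a positive definite matrix.

Next let $j$ be a gap root and $j'$ an attached root. We claim that
$\mathcal H_{jj'}=O(\eps^{d_j})$. Differentiating $T^j_{i\ell}$ replaces the
factor $q_\ell(r_{j'}/s_i)$ by $p_\ell(r_{j'}/s_i)$, which is still regular. The
bounds in the proof of Lemma~\ref{lem:limit} are unchanged unless $i$ is full
and $j'=(i,\ell)$. In that case the bound drops by $d(e_i)$, and it remains at
least $d_j$ by \eqref{eq:triangle}.

Last, let $j$ and $j'$ be gap roots. Then
$\mathcal H_{jj'}=\eps^{d_j}y_{j'}\,\partial G_j/\partial y_{j'}$. If $j$
belongs to the gap $i<i'$, Lemma~\ref{lem:limit} gives
\begin{equation}
 \mathcal H_{jj}=\eps^{d_j}\big(-2\beta_{i'}y_j(0)+o(1)\big).
\end{equation}
For $j'\ne j$ it gives $\mathcal H_{jj'}=o(\eps^{d_j})$. By symmetry this entry
is also $o(\eps^{d_{j'}})$, and hence it is $o(\eps^{(d_j+d_{j'})/2})$.

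Now multiply the row and the column of each gap root $j$ by $\eps^{-d_j/2}$.
This preserves the signature. Since $d_j\ge1$, the new matrix converges to the
direct sum of a positive definite matrix and the diagonal matrix with entries
$-2\beta_{i'}y_j(0)$. So $\mathcal H$ is invertible for small $\eps$, and its
index is the number of positive gap roots.
\end{proof}

\begin{restated}{Theorem \ref{thm:construction}}
Let $1\le N<mh$, let $\eps>0$ be sufficiently small, and put $f=f_{\cC_\eps,0}$.
\begin{enumerate}
\item For every $p$, the function $f$ has at least $D_{N,p}$ real nondegenerate
critical points of index $p$.
\item At least $[t^N](1+t+\cdots+t^h)^m$ of those of index zero are polynomials
with $N$ positive roots.
\end{enumerate}
\end{restated}

\begin{proof}
\textit{1.} There are finitely many types, so Proposition~\ref{prop:type}
applies to all of them once $\eps$ is small. The growth rates and signs of the
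roots of $P_\eps$ determine the type. Different types thus give different points
for small $\eps$. Lemma~\ref{lem:types} counts them.

\textit{2.} A type without gap roots has index zero and gives only positive
roots. Such types are the tuples $0\le k_i\le h$ with $\sum k_i=N$.
\end{proof}

\section{Counting Complex Critical Points}\label{s:complex}

By Theorem~\ref{thm:construction} and Proposition~\ref{prop:generic}, and since
$E_0=D_0=1$,
\begin{equation}\label{eq:lower}
 E_k\ge D_k\qquad\text{for all }0\le k<mh .
\end{equation}
Set $E_{-1}=D_{-1}=0$. To prove equality, we fix $1\le N<mh$ and a generic
$f=f_{\cC,u}$, and we count the critical points of
\begin{equation}
 g_\delta=f+\delta\,X_1/X_0\qquad\text{on }U\cap\{X_0\ne0\}
\end{equation}
in two ways. One count uses linear sections and the other uses bidegrees. A
comparison of this kind for linear optimization appears in \cite{MRWW}.

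\subsection{Anchoring at linear subspaces}

Let $L_1=\{X_0=0\}$ and $L_2=\{X_0=X_1=0\}$. As with the anchored multiview
varieties of \cite{RST}, restriction to a linear subspace gives a multiview
problem of lower dimension. Indeed, $f|_{L_k}$ is the reprojection error of the
cameras with their first $k$ columns deleted. These cameras are again generic,
so $f|_{L_k}$ has $E_{N-k}$ critical points, all nondegenerate.

\begin{lemma}\label{lem:sections}
For small $\delta\ne0$, the function $g_\delta$ has at least
$E_N+2E_{N-1}+E_{N-2}$ isolated critical points.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:generic}, no critical point of $f$ lies on $L_1$, and
no critical point of $f|_{L_1}$ lies on $L_2$. In particular, the $E_N$ critical
points of $f$ persist for small $\delta$.

Near a critical point of $f|_{L_1}$, use the chart $X_1=1$ with coordinates
$x=X_0$ and $y\in\CC^{N-1}$. At that point $f_x\ne0$, since it is not critical
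for $f$. We have $g_\delta=f+\delta/x$. With $\delta=\eta^2$ and $x=\eta\xi$,
the critical equations are
\begin{equation}
 \xi^2f_x(\eta\xi,y)=1,\qquad f_y(\eta\xi,y)=0 .
\end{equation}
At $\eta=0$ the given point yields two solutions with invertible Jacobian and
$\xi\ne0$. Both persist.

Near a critical point of $f|_{L_2}$, use a chart $X_k=1$ with $k\ge2$, and
coordinates $x=X_0$, $x'=X_1$ and $y\in\CC^{N-2}$. At that point $f_{x'}\ne0$,
since it is not critical for $f|_{L_1}$. With $x=\delta\xi$ and $x'=\delta\xi'$,
the critical equations are
\begin{equation}
 f_y=0,\qquad f_{x'}+1/\xi=0,\qquad f_x-\xi'/\xi^2=0,
\end{equation}
where the derivatives are evaluated at $(\delta\xi,\delta\xi',y)$. At $\delta=0$
they determine $y$, $\xi\ne0$ and $\xi'$ in turn, with invertible Jacobian. This
solution persists too.

As $\delta\to0$, each solution tends to the point from which it was built. Hence
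the solutions are distinct for small $\delta\ne0$.
\end{proof}

\subsection{A B\'ezout bound}

Put $n=h+1$. The gradient of the function $(z\cdot z)/(2c^2)$ of
$(z,c)\in\CC^h\times\CC^*$ is
\begin{equation}
 (\mu,\nu)=\big(z/c^2,\ -(z\cdot z)/c^3\big).
\end{equation}
Let $\Lambda\subseteq\PP^n\times\PP^n$ be the closure of the graph of this map.
Write its class as $\sum_{k=0}^nb_kH_1^kH_2^{n-k}$, where $H_1,H_2$ are the two
hyperplane classes. Then $b_k$ is the number of points of the graph in
$A\times B$, for generic affine subspaces $A,B\subseteq\CC^n$ with
$\dim A=\operatorname{codim}B=k$.

\begin{lemma}\label{lem:bidegree}
We have $b_k\le[t^k]F_h(t,1)$ for $0\le k\le h+1$.
\end{lemma}

\begin{proof}
Clearly $b_0=1$. A generic $(\mu,\nu)$ determines $c=-\nu/(\mu\cdot\mu)$ and
$z=c^2\mu$, so $b_{h+1}\le1$.

Let $1\le k\le h$. Parametrize $A$ by $z=z_0+cz_1+Zy$ with
$(c,y)\in\CC\times\CC^{k-1}$. Describe $B$ by $k-1$ equations $W\mu=w$ and one
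equation $\nu=\tau\cdot\mu+\tau_0$. By genericity the square matrix $WZ$ is
invertible. The equations $Wz=c^2w$ therefore express $y$, and hence $z$, as a
polynomial in $c$ of degree at most $2$. If $k=1$, there is no $y$, and $z$ has
degree at most $1$. The last equation becomes
\begin{equation}
 z\cdot z+c\,(\tau\cdot z)+\tau_0c^3=0 .
\end{equation}
This polynomial in $c$ is non-zero for generic $\tau_0$. Its degree is at most
$4$, and at most $3$ if $k=1$.
\end{proof}

\begin{lemma}\label{lem:bezout}
The function $g_\delta$ has at most $[t^N]F_h(t,1)^m$ isolated critical points.
\end{lemma}

\begin{proof}
Replacing $a_{i\ell}$ by $a_{i\ell}-u_{i\ell}c_i$, we may assume $u=0$. Work in
the chart $X_0=1$. Put $x_i=C_iX$, and let $\lambda_i$ be the value at $x_i$ of
the gradient map above. Since $\cC$ is generic and $mn>N$, the map
$X\mapsto(x_1,\ldots,x_m)$ embeds $\CC^N$ as an affine subspace of $\CC^{mn}$.
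The critical points of $g_\delta$ thus correspond to the points
$(x_i,\lambda_i)_{i}$ of the product of $m$ graphs that satisfy
\begin{enumerate}
\item the $mn-N$ affine-linear equations in $(x_1,\ldots,x_m)$ that define this
subspace;
\item the $N$ affine-linear equations $2\sum_i(C_i^T\lambda_i)_1+\delta=0$ and
$\sum_i(C_i^T\lambda_i)_j=0$ for $2\le j\le N$.
\end{enumerate}

Let $\widehat\Lambda\subseteq\CC^{n+1}\times\CC^{n+1}$ be the bihomogeneous cone
over $\Lambda$, and put $R=m(n+1)-1$. The product $\widehat\Lambda^m$ is the
bihomogeneous cone over an irreducible variety $J\subseteq\PP^R\times\PP^R$ of
codimension $mn$. Bigraded Hilbert series multiply under tensor products of
coordinate rings, and therefore so do multidegrees \cite[Section 8.5]{MS}. Hence
\begin{equation}
 [J]=\Big(\sum_kb_kH_1^kH_2^{n-k}\Big)^m .
\end{equation}
In each factor $\PP^R$, impose the $m-1$ equations that make the $m$
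homogenizing coordinates equal. Add the homogenized equations from items 1 and
2. In total these are $R-N$ hyperplanes in the first factor and $R-(mn-N)$ in
the second, and their number is $\dim J$.

On the open set where the homogenizing coordinates and all $c_i$ are non-zero,
the intersection of $J$ with these hyperplanes is the critical locus of
$g_\delta$. Both hyperplane classes are basepoint free, so the number of
isolated points of the intersection is at most the intersection number
\cite[Chapter 12]{Fulton}. This number is the coefficient of $H_1^NH_2^{mn-N}$
in $[J]$, namely $[t^N](\sum_kb_kt^k)^m$. Lemma~\ref{lem:bidegree} finishes the
proof.
\end{proof}

\subsection{The main theorem}

\begin{restated}{Theorem \ref{thm:main}}
Let $1\le N<mh$.
\begin{enumerate}
\item The maximum, over all real $(\cC,u)$, of the number of real nondegenerate
critical points of $f_{\cC,u}$ is $D_N$. This number equals $\EDD(M_\cC)$ for
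generic $\cC$.
\item On a non-empty Euclidean open set of real $(\cC,u)$, every complex
critical point of $f_{\cC,u}$ is real and nondegenerate, and exactly $D_{N,p}$
of them have index $p$.
\end{enumerate}
\end{restated}

\begin{proof}
\textit{1.} Lemmas~\ref{lem:sections} and \ref{lem:bezout} and the definition of
$D_N$ give
\begin{equation}
 E_N+2E_{N-1}+E_{N-2}\ \le\ [t^N]F_h(t,1)^m\ =\ D_N+2D_{N-1}+D_{N-2}.
\end{equation}
Together with \eqref{eq:lower}, this forces $E_N=D_N$. The claim now follows
from Proposition~\ref{prop:generic} and Theorem~\ref{thm:construction}.

\textit{2.} Fix a small $\eps>0$. The $D_N$ real nondegenerate critical points
of Theorem~\ref{thm:construction} persist, with their indices, on a real
neighborhood of $(\cC_\eps,0)$. The generic pairs of
Proposition~\ref{prop:generic} form a dense open subset of this neighborhood.
For them there are only $E_N=D_N$ complex critical points, so we have found all.
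\end{proof}

\section{Proofs for Pinhole Cameras}\label{s:pinproofs}

We identify $(X_1,X_2,X_3)\in\RR^3$ with the monic cubic
$P=X_1+X_2x+X_3x^2+x^3$.

\subsection{Local minima}

\begin{restated}{Corollary \ref{cor:pinhole}}
On a non-empty open set of real pinhole arrangements and data, all $\Delta(m)$
critical points are real, their indices are counted by \eqref{eq:morse}, and at
least $\binom{m+2}3-m$ local minima lie in front of all cameras.
\end{restated}

\begin{proof}
Changing the sign of a row of a camera does not change $f_{\cC_\eps,0}$. Replace
$c_i(P)$ by $-P(-s_i)$. The left $3\times3$ block of each camera is invertible,
and we choose the sign of its first row to make the determinant positive. A
monic cubic with three positive roots satisfies $-P(-s_i)>0$, so it lies in
front of all cameras. By Theorem~\ref{thm:construction}, at least
$[t^3](1+t+t^2)^m=\binom{m+2}3-m$ nondegenerate minima are of this form. Being
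in front is an open condition, so it survives the perturbation in the proof of
Theorem~\ref{thm:main}.
\end{proof}

\begin{restated}{Proposition \ref{prop:minima}}
For $m\ge3$, the reprojection error of any real pinhole arrangement and data has
at most $\frac12\big(\Delta(m)+\binom m3+m\big)$ strict local minima.
\end{restated}

\begin{proof}
Around finitely many strict local minima, choose disjoint closed balls on whose
boundaries $f$ exceeds its value at the center. After a small perturbation each
ball still contains a local minimum. We may thus assume that $\cC$ and $u$ are
generic.

For $m\ge3$ generic cameras, $M_\cC$ is isomorphic to an open subset, containing
$U$, of the blow-up of $\PP^3$ at the camera centers \cite[Section 4]{MRW}. Its
real locus is a closed submanifold of $\RR^{2m}$ in which the real locus of $U$
is open and dense. It therefore has at most $\binom m3+m$ connected components,
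this being the number of regions cut out of real projective $3$-space by $m$
generic planes.

The squared distance to $u$ is a proper Morse function on this manifold, bounded
below, with at most $\Delta(m)$ critical points. Let $N_p$ count those of index
$p$. Each critical point of index zero creates a component of the sublevel set,
and only critical points of index one can merge components, two at a time. Hence
$N_0-N_1\le\binom m3+m$. Adding $N_0+N_1\le\Delta(m)$ gives the bound.
\end{proof}

\subsection{Calibrated cameras}

We first describe some limits of calibrated reprojection errors.

\begin{lemma}\label{lem:calibrated}
Let $t_1,\ldots,t_m$ be distinct real numbers, $B_i\in\RR$ and $\kappa_i\ge0$.
Put
\begin{equation}
 g(P)=\sum_{i=1}^mB_i\frac{P'(t_i)}{P(t_i)}+\frac{\kappa_i}{P(t_i)^2}.
\end{equation}
Given finitely many real nondegenerate critical points of $g$, there are $m$
calibrated cameras and real data whose reprojection error has a nondegenerate
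critical point of the same index arbitrarily close to each of them. Moreover,
$P$ is in front of camera $i$ exactly when $P(t_i)>0$.
\end{lemma}

\begin{proof}
The affine functions $P(t_i)$ and $P'(t_i)$ on $\RR^3$ have the independent
gradients $(1,t_i,t_i^2)$ and $(0,1,2t_i)$. By the Gram--Schmidt process there
are affine functions $a_i,b_i,c_i$ whose gradients form a positively oriented
orthonormal basis, such that $c_i$ is a positive multiple of $P(t_i)$ and
$P'(t_i)$ is a linear combination of $a_i$ and $c_i$. Up to an additive
constant, the $i$-th summand of $g$ is then $B_i'a_i/c_i+\kappa_i'/c_i^2$ with
$\kappa_i'\ge0$.

For $K>0$, take the calibrated camera with rows
$a_i,\ b_i+\sqrt{K\kappa_i'},\ c_i$ and the image point $(-KB_i'/2,0)$. Its
error is
\begin{equation}
 \frac{K^2B_i'^2}4+K\Big(B_i'\frac{a_i}{c_i}+\frac{\kappa_i'}{c_i^2}\Big)
 +2\sqrt{K\kappa_i'}\,\frac{b_i}{c_i^2}+\frac{a_i^2+b_i^2}{c_i^2}.
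\end{equation}
Sum over $i$, subtract a constant and divide by $K$. As $K\to\infty$, the result
converges to $g$ with all derivatives, locally uniformly away from the planes
$c_i=0$. Nondegenerate critical points persist with their indices.
\end{proof}

\begin{restated}{Theorem \ref{thm:calibrated}}
Let $m\ge4$. Each of the following occurs for some $m$ calibrated cameras and
real data.
\begin{enumerate}
\item There are at least $27\binom{m-1}3$ real nondegenerate critical points.
\item There are at least $\binom{\lfloor(m-1)/2\rfloor}3$ nondegenerate local
minima in front of all cameras.
\end{enumerate}
\end{restated}

\begin{proof}
By Lemma~\ref{lem:calibrated}, it is enough to find suitable functions $g$. We
use the identity $P'(t)/P(t)=\sum_r1/(t-r)$, where $r$ runs over the roots of
$P$.

\textit{1.} For $\kappa,\eta>0$, let
\begin{equation}
 g(P)=\frac{P'(0)}{P(0)}+\sum_{i=1}^{m-1}
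 \Big(-\eta^2\frac{P'(i)}{P(i)}+\frac{\kappa\eta^3}{P(i)^2}\Big).
\end{equation}
Fix a three-element subset $I\subseteq\{1,\ldots,m-1\}$, and let $P$ have the
roots $i+\eta\xi_i$ for $i\in I$, with $\xi_i\ne0$. Expanding in $\eta$, we find
that $\eta^{-1}\big(g+\sum_{i\in I}1/i\big)$ is regular at $\eta=0$, with value
\begin{equation}\label{eq:local}
 \sum_{i\in I}\Big(\frac{\xi_i}{i^2}+\frac1{\xi_i}
 +\frac{\kappa_{I,i}}{\xi_i^2}\Big),\qquad
 \kappa_{I,i}=\frac{\kappa}{\prod_{j\in I\setminus\{i\}}(i-j)^2}.
\end{equation}
The critical points of the $i$-th summand are the roots of
$\xi^3/i^2-\xi-2\kappa_{I,i}$. Choose $\kappa>0$ so small that all these cubics
have three simple real roots. The roots are non-zero. Then \eqref{eq:local} has
$27$ real nondegenerate critical points, and they persist for small $\eta$. The
resulting critical points of $g$ tend to $\prod_{i\in I}(x-i)$, so different
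sets $I$ give different points.

\textit{2.} Let $k=\lfloor(m-1)/2\rfloor$. Since $2k<m$, there are real numbers
$B_i$ with
\begin{equation}
 \psi(r):=\frac{\prod_{j=1}^k(r+j)^2}{\prod_{i=1}^m(i-r)}
 =\sum_{i=1}^m\frac{B_i}{i-r}.
\end{equation}
The function $\psi$ has nondegenerate local minima at $-1,\ldots,-k$. Put
$g(P)=\sum_iB_iP'(i)/P(i)$. In terms of the roots of $P$,
\begin{equation}
 g(P)=\psi(r_1)+\psi(r_2)+\psi(r_3).
\end{equation}
So every monic cubic with three distinct roots in $\{-1,\ldots,-k\}$ is a
nondegenerate local minimum of $g$. There are $\binom k3$ such cubics, and each
satisfies $P(i)>0$ for $i=1,\ldots,m$.
\end{proof}

\end{document}
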